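\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\He}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}[1]{\mathtt{#1}}

\title{A short proof that the Hecke representation of the braid group is not faithful modulo 2, and simpler algorithms for computing with it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hecke representation of the braid group underlies the HOMFLY-PT polynomial of knots. Maria and Queffelec recently gave algorithms for both, and ran a computer search that found a non-trivial braid on five strands whose Hecke image is trivial modulo~$2$.

In this article, we prove their non-faithfulness theorem by a one-page calculation from the defining relations. The proof gives an explicit kernel element for every $n\geq4$ strands and modulo every power of $2$. We show, also by hand, that their braid with $186$ crossings is conjugate to our element. Finally, we give short proofs of their two complexity bounds, improved by a factor $n\log n$ in the number of index operations.
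\end{abstract}

\section{Introduction}

A \emph{braid} on $n$ strands is a family of $n$ disjoint paths rising from one horizontal plane to another, taken up to isotopy with fixed endpoints. Stacking makes braids into a group $B_n$, generated by the crossings $\sigma_1,\dots,\sigma_{n-1}$ of neighboring strands. Imposing a quadratic relation on the crossings gives the \emph{Hecke algebra} $\He_n$ and the \emph{Hecke representation} $\psi\colon B_n\to\He_n$. The HOMFLY-PT polynomial of a closed braid is a trace of its Hecke image~\cite{Jones}. One therefore wants to compute $\psi$ quickly, and to know whether it is \emph{faithful}, that is, injective.

Maria and Queffelec~\cite{MQ} addressed both questions. They designed algorithms for $\psi$ and for the HOMFLY-PT polynomial. They then used the first one in a randomized search through Garside normal forms, and proved that the Hecke representation of $B_5$ is not faithful modulo $2$.

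\paragraph{Our results.}
Our main goal is a direct proof of this last result~\cite[Theorem~3]{MQ}. Set
\begin{equation}\label{eq:kappa}
a=\sigma_3\sigma_1,\qquad b=\sigma_2,\qquad d=\sigma_3\sigma_1^{-1},\qquad
g=aba^{-1}b^{-1},\qquad \kappa=d^{-1}g^4dg^{-4}.
\end{equation}

\begin{theorem}[see Section~\ref{sec:kernel}]\label{thm:kernel}
For all $n\geq4$ and $k\geq1$, the braid $\kappa^{2^{k-1}}\in B_n$ is non-trivial and has trivial Hecke image modulo $2^k$. In particular, the Hecke representation of $B_5$ is not faithful modulo $2$.
\end{theorem}

The proof uses no computer, no normal form, no basis of $\He_n$, and no decomposition into irreducible representations. The detailed statement in~\cite{MQ} names a particular kernel element of $B_5$. In Appendix~\ref{app:braid} we show that this braid is conjugate to $\kappa$, so that statement follows as well.

The two algorithmic results~\cite[Theorems~1 and~2]{MQ} are no longer needed for non-faithfulness, but they too have shorter proofs.

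\begin{theorem}[see Section~\ref{sec:hecke}]\label{thm:hecke}
The Hecke image of a braid with $n$ strands and $N\geq1$ crossings can be computed, in the standard basis, with $O(n!\,N)$ index operations and algebraic operations, storing $n!+O(1)$ algebraic elements.
\end{theorem}

\begin{theorem}[see Section~\ref{sec:homfly}]\label{thm:homfly}
The HOMFLY-PT polynomial of the closure of such a braid can be computed within the same bounds.
\end{theorem}

The bound on index operations in~\cite{MQ} is $O(n!\,N\,n\log n)$. Our proofs dispense with the conversions between indices and permutations, which cause the extra factor, and with the reduction to annularly reduced permutations. We make no claim about running times in practice.

\paragraph{Comparison with the literature.}
Cooper and Long~\cite{CL} proved that the Burau representation of $B_4$ is not faithful modulo $2$, and found a presentation of its image through an action on a Euclidean building. Kernel elements can also be found by computer~\cite{GWY}. As noted in~\cite{MQ}, non-faithfulness passes to $\He_4$ by decomposing it into irreducible representations. It then passes to five strands through the inclusion $B_4\subset B_5$. This is the shortest route we know from earlier work, and it leaves the production of a kernel element to~\cite{CL} or to a machine. Our calculation replaces both that step and the decomposition.

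Several ingredients are borrowed. We were led to the fourth power of a commutator by recalling a relation of that shape in the presentation of Cooper and Long. Combining such a relation with the kernel of $B_4\to B_3$, which contains $d$, is the usual way to pass from the Burau to the Hecke representation; compare~\cite{Bigelow}. The element $\varphi$ of Section~\ref{sec:kernel} is the standard intertwiner of an affine Hecke algebra, see for example~\cite[Section~2]{IO}, and we reprove its two familiar identities. The affine action in Lemma~\ref{lem:order} is classical. A similar passage from $2$ to $2^k$ occurs for tangles in~\cite{EF}. Our contribution is the observation that, modulo $2$, the cube of the intertwiner annihilates $\sigma_1+\sigma_3$, and that this suffices.

The algorithms follow the scheme of Morton and Short~\cite{MS}: multiply by one crossing at a time in an array with factorial indexing, then remove one strand at a time. The update of coordinates in pairs is as in~\cite{MQ}. We claim no novelty for this scheme, and only give a short derivation of the stated bounds.

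\section{Preliminaries}

\subsection{Braids}

The group $B_n$ is defined by the relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$. They give the shift rule
\begin{equation}\label{eq:shift}
(\sigma_i\sigma_{i-1}\cdots\sigma_l)\,\sigma_j=\sigma_{j-1}\,(\sigma_i\sigma_{i-1}\cdots\sigma_l)\qquad(l<j\leq i).
\end{equation}
For $n\geq 4$, the map $B_4\to B_n$ that adds straight strands is injective, since deleting them recovers the braid.

Every positive word in which each pair of strands crosses exactly once represents the \emph{half-twist} $\Delta_n$, and $\Delta_n\sigma_i=\sigma_{n-i}\Delta_n$; see~\cite{KT}. We write $\Delta=\Delta_4$. With the notation~\eqref{eq:kappa}, we have
\begin{equation}\label{eq:delta}
abab=baba=\Delta.
\end{equation}
Hence $\Delta$ commutes with $a$ and $b$. Since $g=(ab)(ba)^{-1}$, it follows that
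\begin{equation}\label{eq:g}
ab^2a=\Delta g,\qquad ba^2b=\Delta g^{-1}.
\end{equation}

\subsection{Hecke algebra}

The algebra $\He_n$ over $\Z[q^{\pm1}]$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to
\begin{equation}\label{eq:quad}
T_i^2=(1-q^2)T_i+q^2.
\end{equation}
The Hecke representation is given by $\psi(\sigma_i)=T_i$. Its reduction modulo $m$ takes values in $\He_n/m\He_n$; the variable $q$ is never specialized.

\section{Proving non-faithfulness modulo 2}\label{sec:kernel}

\subsection{The image of $\kappa$ is trivial}

Let $n\geq4$. In this subsection we work in $\He_n/2\He_n$. Put $t_i=q^{-1}T_i$ and $z=q+q^{-1}$, so that~\eqref{eq:quad} reads
\[
t_i^2=zt_i+1.
\]
The assignment $\sigma_i\mapsto t_i$ is again a representation, and it agrees with $\psi$ on $\kappa$, whose exponent sum is zero. We keep the letters $a,b,d,g,\Delta$ for the images under this representation, and we set
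\[
u=t_1+t_3,\qquad \varphi=ab+ba.
\]
By~\eqref{eq:delta} and~\eqref{eq:g},
\begin{equation}\label{eq:phi}
\varphi^2=ab^2a+ba^2b=\Delta(g+g^{-1}).
\end{equation}

\begin{lemma}\label{lem:cube}
We have $\varphi^3u=u\varphi^3=0$.
\end{lemma}

\begin{proof}
Expanding $au=t_1^2t_3+t_1t_3^2$ and $a^2=t_1^2t_3^2$ with the quadratic relation gives
\begin{equation}\label{eq:u}
au=ua=u,\qquad a^2+z^2a+1=zu.
\end{equation}
Put $c=bab$. From $b^2=zb+1$ and~\eqref{eq:delta} we get $babab=abab^2=z\Delta+aba$, and then
\begin{align*}
\varphi c&=ab^2ab+babab=(z\Delta+a^2b)+(z\Delta+aba),\\
c^2&=z\,babab+ba^2b=z^2\Delta+z\,aba+ba^2b,\\
a^2&=z\,aba+ab^2a.
\end{align*}
As $\Delta=ca$, the first line and the sum of the other two say that
\begin{equation}\label{eq:inter}
\varphi c=a\varphi,\qquad \varphi^2=c^2+z^2ca+a^2.
\end{equation}
Combining~\eqref{eq:u} and~\eqref{eq:inter},
\[
\varphi^3u=\varphi\,(c^2+z^2c+1)\,u=(a^2+z^2a+1)\,\varphi u=z\,u(ab+ba)u=z\,(ubu+ubu)=0.
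\]
Reading words backwards preserves the defining relations and fixes $u$ and $\varphi$. Hence $u\varphi^3=0$ too.
\end{proof}

\begin{lemma}\label{lem:trivial}
We have $\psi(\kappa)=1$ modulo $2$.
\end{lemma}

\begin{proof}
Squaring~\eqref{eq:phi} gives $g^4+1=g^2\Delta^{-2}\varphi^4=\varphi^4\Delta^{-2}g^2$. We also have $d+1=ut_1^{-1}=t_1^{-1}u$. By Lemma~\ref{lem:cube},
\[
(g^4+1)(d+1)=0=(d+1)(g^4+1).
\]
Thus $g^4d=dg^4$, and the image of $\kappa$ is $1$.
\end{proof}

\subsection{The braid $\kappa$ is not trivial}

\begin{lemma}\label{lem:order}
The braid $\kappa$ has infinite order in $B_4$.
\end{lemma}

\begin{proof}
Let $B_4$ act on $\Z^2$ by the affine maps
\[
\sigma_1(x,y)=(x+y,\,y),\qquad \sigma_2(x,y)=(x,\,y-x),\qquad \sigma_3(x,y)=(x+y+1,\,y).
\]
The braid relations hold: $\sigma_1$ and $\sigma_3$ commute, both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ send $(x,y)$ to $(y,-x)$, and both $\sigma_3\sigma_2\sigma_3$ and $\sigma_2\sigma_3\sigma_2$ send it to $(y+1,-x-1)$. Now $d$ is the translation by $v=(1,0)$, and the linear part of $g$ is
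\[
M=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&-2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}
=\begin{pmatrix}3&4\\2&3\end{pmatrix}.
\]
So $\kappa$ is the translation by $M^4v-v$. This vector is non-zero, because $M^4$ has positive entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Lemma~\ref{lem:order}, all positive powers of $\kappa$ are non-trivial in $B_4\subset B_n$. By Lemma~\ref{lem:trivial}, $\psi(\kappa)\in1+2\He_n$. Squaring sends $1+2^j\He_n$ into $1+2^{j+1}\He_n$ for $j\geq1$, so $\psi(\kappa^{2^{k-1}})\in1+2^k\He_n$.
\end{proof}

\section{Computing the Hecke image of a braid}\label{sec:hecke}

\subsection{Data structure}

We return to integer coefficients. For $0\leq j\leq k$, let $C_k(j)=T_kT_{k-1}\cdots T_{k-j+1}$, a product of $j$ factors. We use the classical basis theorem~\cite[Section~4]{Jones}: the $n!$ products
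\[
E_m=C_0(c_0)\,C_1(c_1)\cdots C_{n-1}(c_{n-1}),\qquad 0\leq c_k\leq k,\qquad m=\sum_k c_k\,k!,
\]
form a basis of $\He_n$ (see also~\cite{KT}). They spell reduced words for the $n!$ permutations, so this is the standard basis $\{T_w\}$.

We store an element of $\He_n$ as an array whose entry $m$ is the coefficient of $E_m$. As in~\cite{MQ}, arithmetic on array indices has unit cost. Once the factorials are tabulated, any digit $c_k=\lfloor m/k!\rfloor \bmod (k+1)$ is found in constant time.

\subsection{Multiplying by a crossing}

A crossing affects only two digits of an index.

\begin{lemma}\label{lem:step}
An array can be multiplied on the left by $T_i^{\pm1}$, in place, with $O(n!)$ operations.
\end{lemma}

\begin{proof}
Let $m$ have digits $(c_{i-1},c_i)=(r,s)$ with $r\geq s$. The generator $T_i$ commutes with $C_k(c_k)$ for $k\leq i-2$, and~\eqref{eq:shift} gives
\[
T_i\,C_{i-1}(r)\,C_i(s)=C_i(r+1)\,C_i(s)=C_{i-1}(s)\,C_i(r+1).
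\]
Hence $T_iE_m=E_{m'}$, where $m'=m+(s-r)(i-1)!+(r+1-s)\,i!$. The map $(r,s)\mapsto(s,r+1)$ is a bijection from the digit pairs with $c_{i-1}\geq c_i$ to those with $c_{i-1}<c_i$. So the pairs $(E_m,T_iE_m)$ partition the basis. By~\eqref{eq:quad}, $T_i$ and $T_i^{-1}$ act on the coordinates $(x,y)$ of such a pair by
\[
(x,y)\mapsto\bigl(q^2y,\ x+(1-q^2)y\bigr)\qquad\text{and}\qquad
(x,y)\mapsto\bigl((1-q^{-2})x+y,\ q^{-2}x\bigr),
\]
respectively. We run through all $m$ and, whenever $c_{i-1}\geq c_i$, update the entries $m$ and $m'$. Each index costs $O(1)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Start from the array of $E_0=1$, and apply Lemma~\ref{lem:step} to the $N$ letters of the braid, from right to left.
\end{proof}

\section{Evaluating the HOMFLY-PT polynomial}\label{sec:homfly}

Let $\alpha$ be a second variable, and put $\delta=(\alpha-\alpha^{-1})/(q-q^{-1})$ and $\lambda=q\alpha^{-1}$. We recall the construction of the polynomial from Ocneanu's trace~\cite[Sections~5 and~6]{Jones}. There are $\Z[q^{\pm1}]$-linear maps $P_n\colon\He_n\to\mathbb{Q}(q,\alpha)$ such that $P_1(1)=\delta$ and, for $x,y\in\He_n$,
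\[
P_n(xy)=P_n(yx),\qquad P_{n+1}(x)=\delta P_n(x),\qquad P_{n+1}(xT_ny)=\lambda P_n(xy).
\]
The framed HOMFLY-PT polynomial of the closure of $\beta\in B_n$ is $P_n(\psi(\beta))$. The unframed one is obtained by dividing by $\lambda^e$, where $e$ is the exponent sum of $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:homfly}]
By Theorem~\ref{thm:hecke}, it suffices to evaluate $P_n$ on an array, in place, with $O(n!)$ operations. The array of $x\in\He_{k+1}$ consists of $k+1$ consecutive blocks of length $k!$. These are the arrays of elements $x_0,\dots,x_k\in\He_k$ with $x=\sum_j x_jC_k(j)$. Since $C_k(j)=T_kC_{k-1}(j-1)$ for $j\geq1$, the rules above give
\[
P_{k+1}(x)=\delta P_k(x_0)+\lambda P_k(y),\qquad
y=x_1+T_{k-1}\bigl(x_2+T_{k-2}(x_3+\cdots+T_1x_k)\bigr).
\]
We compute $y$ from the inside out, overwriting the blocks $x_k,\dots,x_1$. By Lemma~\ref{lem:step}, this takes $O(k\cdot k!)$ operations. We then recurse on the two blocks holding $x_0$ and $y$.

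Starting from $\He_n$, the recursion ends at $2^{n-1}$ single entries. Each is multiplied by $\delta^{n-r}\lambda^r$, where $r$ counts the choices of the second block leading to it, and is added to one accumulator. The total cost is $O\bigl(n2^n+\sum_{k\leq n}2^{n-k}k!\bigr)$. This is $O(n!)$, because consecutive terms of the sum grow by a factor at least $3/2$ from $k=2$ on.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bigelow}
S.~Bigelow. Does the Jones polynomial detect the unknot?
\emph{J. Knot Theory Ramifications}, 11(4):493--505, 2002.

\bibitem{CL}
D.~Cooper and D.~D.~Long. A presentation for the image of $\mathrm{Burau}(4)\otimes\Z_2$.
\emph{Invent. Math.}, 127:535--570, 1997.

\bibitem{EF}
S.~Eliahou and J.~Fromentin. A remarkable 20-crossing tangle. arXiv:1610.05560, 2016.

\bibitem{GWY}
J.~Gibson, G.~Williamson, and O.~Yacobi. 4-strand Burau is unfaithful modulo 5. arXiv:2310.02403, 2023.

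\bibitem{IO}
A.~P.~Isaev and O.~Ogievetsky. Representations of A-type Hecke algebras. arXiv:0912.3701, 2009.

\bibitem{Jones}
V.~F.~R.~Jones. Hecke algebra representations of braid groups and link polynomials.
\emph{Ann. of Math.}, 126:335--388, 1987.

\bibitem{KT}
C.~Kassel and V.~Turaev. \emph{Braid Groups}. Graduate Texts in Mathematics 247. Springer, 2008.

\bibitem{MQ}
C.~Maria and H.~Queffelec. A fast algorithm for the Hecke representation of the braid group, and applications to the computation of the HOMFLY-PT polynomial and the search for interesting braids.
In \emph{SoCG 2026}, LIPIcs 367, article 76, 2026. We refer to the version arXiv:2512.06142.

\bibitem{MS}
H.~R.~Morton and H.~B.~Short. Calculating the 2-variable polynomial for knots presented as closed braids.
\emph{J. Algorithms}, 11(1):117--131, 1990.

\end{thebibliography}

\appendix
\section{The braid with 186 crossings}\label{app:braid}

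This appendix is not used in the proofs above. We write $\w1,\dots,\w4$ for the generators of $B_5$, a bar for the inverse of a generator, and $\sim$ for conjugacy. Thus $a=\w{31}$ and $b=\w2$. Letter for letter, the kernel element of~\cite[Section~5.2]{MQ} is
\[
\beta=\w{\bar2\bar3\bar4}\cdot\Delta_5^{-9}\cdot X\cdot\w{2423124}\cdot\w{233}\cdot U\cdot f_1\cdots f_9,
\qquad X=\w{342312},\quad U=(ba^2b)^3,
\]
where the $f_j$ are listed below, along with auxiliary words $h_j$.
\[
\begin{array}{c|ll@{\qquad}c|ll@{\qquad}c|ll}
j&f_j&h_j&j&f_j&h_j&j&f_j&h_j\\\hline
1&\w{432341}&\w{2321}&4&\w{32341234}&\w{21}&7&\w{434123}&\w{4312}\\
2&\w{4321234}&\w{232}&5&\w{4342123}&\w{312}&8&\w{342341}&\w{2341}\\
3&\w{4323123}&\w{123}&6&\w{3421234}&\w{231}&9&\w{43412}&\w{42312}
\end{array}
\]

\begin{proposition}
The braid $\beta$ is conjugate to $\kappa$ in $B_5$. Hence it is non-trivial, and its Hecke image modulo $2$ is trivial.
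\end{proposition}

\begin{proof}
\emph{Removing the half-twists.} The words $h_jf_j$ for odd $j$, and $f_jh_j$ for even $j$, have ten letters and reverse the order of the strands. They all equal $\Delta_5$. As $\Delta_5^2$ is central, $f_1\cdots f_9=(h_9\cdots h_1)^{-1}\Delta_5^9$. Also $\w{\bar2\bar3\bar4}\cdot\Delta_5^{-9}=\Delta_5^{-9}(\w{123})^{-1}$. Therefore
\[
\beta\sim(\w{123}\cdot h_9\cdots h_1)^{-1}\cdot X\cdot\w{2423124}\cdot b\sigma_3^2\,U.
\]
Regrouping the letters gives
\[
\w{123}\cdot h_9\cdots h_1=\w{12}\cdot X\cdot\w{23414}\cdot W,\qquad
W=ab^2a^2b^2\cdot\w{11}\cdot\w{23}\cdot\w{232232}\cdot\w1.
\]

\emph{Removing the fifth strand.} Since $X=\w{321}\cdot\w{432}$, rule~\eqref{eq:shift} gives $\w{12}\cdot X=X\cdot\w{34}$. The factor $X$ cancels, and
\[
\beta\sim W^{-1}\cdot(\w{3423414})^{-1}\cdot\w{2423124}\cdot b\sigma_3^2\,U.
\]
Put $Y=\w{234}$, so that $\sigma_{j+1}Y=Y\sigma_j$ for $j=2,3$. Then
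\[
\w{3423414}=\w{34}\cdot Y\cdot\w{41}=Y^2\cdot\w1,\qquad
\w{2423124}=Y\cdot\w{\bar4\bar34}\cdot Y\cdot\w{12}=Y^2\cdot\w{\bar3\bar2312}.
\]
So $(\w{3423414})^{-1}\cdot\w{2423124}=\w{\bar1\bar3\bar2312}=(ba)^{-1}ab$, and $\beta\sim(baW)^{-1}\,ab^2\sigma_3^2\,U$, which lies in $B_4$.

\emph{Recognizing the commutator.} The full twist $\w{232232}=\w{332332}$ commutes with $\w{23}$. Hence
\[
W=ab^2a^2b^2\cdot\w{11}\cdot\w{332332}\cdot\w{231}=ab^2a^2b^2a^2b\,\sigma_3^2\,b^2a,
\]
that is, $baW=U\sigma_3^2b^2a$. We have $\sigma_3^2=da=ad$, and~\eqref{eq:g} gives $ab^2a=\Delta g$ and $U=\Delta^3g^{-3}$. Therefore
\[
\beta\sim(U\,d\,\Delta g)^{-1}\,\Delta g\,d\,U\sim d^{-1}g^4\,\Delta^{-2}d\,\Delta^2\,g^{-4}=\kappa,
\]
because $\Delta^2$ is central in $B_4$. The second assertion follows from Theorem~\ref{thm:kernel}.
\end{proof}

\end{document}
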